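\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\from}{\colon}

\begin{document}

\title{Geodesic flows and the distortion dimension of\\
$\Q$--rank $1$ lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leuzinger and Young proved that a horosphere in a symmetric space of
noncompact type and rank $k$ is Lipschitz $(k-2)$--connected unless its
center lies in a proper join factor of the boundary. They deduced that
irreducible lattices of $\Q$--rank $1$ have distortion dimension $k-1$.
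We give a short proof of both theorems. A disc is pushed out of a
horoball by applying at most $k$ geodesic flows to each of its points.
The flows cannot cancel, because $k$ generic vectors in $\R^k$ are
linearly independent.
\end{abstract}

\section{Introduction and main results}

Let $\Gamma$ be an irreducible lattice in a semisimple Lie group, let
$X$ be the associated symmetric space, and let $k$ be its rank. If
$\Gamma$ is not cocompact, its orbits avoid a family of horoballs, and
it may be much harder to fill a sphere near an orbit than in $X$. For
$k\ge2$, Lubotzky, Mozes and Raghunathan \cite{LMR} showed that this
does not happen for $0$--spheres: distances in $\Gamma$ are undistorted.

Bux and Wortman \cite{BW} proposed a version in higher dimensions. Let
$X(r)$ be the closed $r$--neighborhood of a fixed orbit. Call $\Gamma$
\emph{undistorted up to dimension $n$} if for each $r$ there are
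$r'\ge r$ and $C$ with the following property. If $1\le m\le n$ and
$\beta$ is a Lipschitz $m$--ball in $X$ with boundary in $X(r)$, then
some Lipschitz ball in $X(r')$ has the same boundary and volume at most
$C\vol\beta+C$. The largest such $n$ is the \emph{distortion dimension}
of $\Gamma$, and Bux and Wortman conjectured that it is $k-1$ for
nonuniform $\Gamma$.

The purpose of this paper is to give a simpler proof of the following
two theorems of Leuzinger and Young \cite{LY1}.

\begin{thmA}[Distortion dimension]
Let $\Gamma$ be an irreducible arithmetic lattice of $\Q$--rank $1$ in a
linear semisimple Lie group of $\R$--rank $k$. Then $\Gamma$ has
distortion dimension $k-1$. If $k\ge2$, then $\Gamma$ acts properly and
cocompactly on a contractible manifold with boundary $Y\subset X$ such
that:
\begin{enumerate}
\item For $1\le m\le k-2$, each Lipschitz $m$--sphere $\alpha$ in $Y$
bounds a Lipschitz ball in $Y$ of volume
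$\lesssim(\vol\alpha)^{(m+1)/m}$.
\item For each $r>1$, there is a Lipschitz $(k-1)$--sphere in $Y$ of
volume $\sim r^{k-1}$ whose fillings in $Y$ all have volume
$\gtrsim e^r$.
\end{enumerate}
\end{thmA}

In particular, after an invariant triangulation, $Y$ is a contractible
complex that is equivariantly quasi-isometric to $\Gamma$.

A space $Z$ is \emph{Lipschitz $n$--connected} if, for $0\le m\le n$,
each Lipschitz map $\alpha\from S^m\to Z$ extends to a map
$\beta\from D^{m+1}\to Z$ with $\Lip\beta\lesssim\Lip\alpha$. A subset
$Z\subset X$ is \emph{undistorted up to dimension $n$} if each Lipschitz
ball or chain $\beta$ in $X$ of dimension at most $n$ with boundary in
$Z$ can be replaced by one in $Z$ with the same boundary and volume
$\lesssim\vol\beta+1$.

\begin{thmB}[Lipschitz connectivity of horospheres]
Let $X$ be a symmetric space of noncompact type and rank $k$, and let
$Z\subset X$ be a horosphere whose center lies in no proper join factor
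of $X_\infty$. Then $Z$ is Lipschitz $(k-2)$--connected and undistorted
up to dimension $k-1$.
\end{thmB}

Dru\c{t}u \cite{Dr1,Dr2} treated horospheres in dimensions $1$ and $2$.
Young \cite{Yo} proved an analogue of Theorem~B for Euclidean buildings,
and Link \cite{Li} proved one for products of Hadamard spaces. Wortman
\cite{Wo} obtained exponential lower bounds for many arithmetic groups.
Leuzinger and Young \cite{LY2} later settled the homological form of the
conjecture in every $\Q$--rank, using random flats and equidistribution.

The proof in \cite{LY1} fills spheres in certain subcomplexes of the
Tits building, maps the fillings to $Z$ along geodesic rays, and glues
the pieces using exploded simplices. We replace these three steps by one
explicit map, a composition of geodesic flows. The same map proves
non-distortion directly, for balls as well as chains, so we do not need
Young's theorem \cite[1.3]{Yo} that Lipschitz connectivity implies
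non-distortion.

Several ingredients are borrowed. Lemmas~\ref{lem:flats} and
\ref{lem:shadow} adapt the opposite flats and the growth of shadows from
\cite{LY1}, and the sphere in Proposition~\ref{prop:lower} is the one
used there. Its filling volume was bounded in \cite{LY1} by a theorem of
Leuzinger \cite{Le2}; we use Stokes' theorem instead, in the spirit of
\cite[Ch.~10]{EC}. Whitney decompositions are a standard tool for
Lipschitz extension \cite{JLS,Yo}. The averaging in
Proposition~\ref{prop:retraction} goes back to Federer and Fleming
\cite{FF}, and was combined with Nagata covers in \cite{Yo}. No result
of \cite{LY1}, \cite{LY2} or \cite{Yo} is assumed.

\section{Sketch of proof}

The geodesic flow toward a point of $X_\infty$ is $1$--Lipschitz in both
the starting point and the time. So if we move the points of a Lipschitz
disc by several such flows, for times that depend on the point in a
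Lipschitz way, we get another Lipschitz disc. We only have to make sure
that it leaves the horoball.

Consider the upper half-plane, with the horoball centered at $\infty$.
Flowing for a long time $t_1$ toward a real point takes us to depth about
$t_1$. A second flow, toward another real point, first climbs back and
then descends. After time $t_2$ the depth is about $|t_1-t_2|$, so two
flows can cancel.

In rank $k$ the depth is a vector in a Weyl chamber of $\R^k$. A flow of
type $u$ toward a suitable point adds $tu$ to this vector and folds the
sum back into the chamber (Section~\ref{sec:one}). Several flows
therefore produce a vector $\sum t_jw_ju_j$, with the $w_j$ in the Weyl
group. If the $u_j$ are generic and there are at most $k$ terms, its
length is comparable to $\sum t_j$ (Section~\ref{sec:several}).

A disc of dimension at most $k-1$ has a Whitney cover of multiplicity at
most $k$. Using one flow for each set of the cover proves Lipschitz
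connectivity (Section~\ref{sec:conn}). Using a cover of the horoball
instead gives a retraction with singularities of codimension $k$, which
proves non-distortion (Section~\ref{sec:dist}).

\section{Proof of Theorem B}

\subsection{Preliminaries and standing assumptions}

We use standard facts about symmetric spaces from \cite[Ch.~VI, IX]{He}
and \cite[Ch.~II.8, II.10]{BH}. Write $X=G/K$, where $G$ is the identity
component of the isometry group, and put $[g]=gK$. Let $G=NAK$ be an
Iwasawa decomposition, let $M$ be the centralizer of $A$ in $K$, and put
$S=NA$ and $P=MAN$. The Lie algebra $\fa\cong\R^k$ of $A$ carries the
metric of the flat $[A]$. Let $\fa^+$ be the closed positive chamber and
$\fa^-=-\fa^+$. For $v\in\fa$, let $v^-$ be the point of $\fa^-$ in the
orbit of $v$ under the Weyl group $W$. If $u\in\fa^+$ is a unit vector,
then $P$ fixes the endpoint $u_\infty$ of the ray $[e^{tu}]$.

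Each $x\in X$ is uniquely of the form $[ne^v]$ with $n=n(x)\in N$ and
$v=v(x)\in\fa$. In these coordinates the metric is
\begin{equation}\label{eq:metric}
|dv|^2+|\Ad(e^{-v})\,n^{-1}dn|^2,
\end{equation}
for a norm that makes the root spaces orthogonal. So $v(x)$ is
$1$--Lipschitz, and $d([s],[se^v])=|v|$ for $s\in S$. With the
corresponding left invariant metric on $N$, the differential of $n(x)$
satisfies
\begin{equation}\label{eq:dn}
\|dn\|\le\max_\lambda e^{\lambda(v(x))},
\end{equation}
where $\lambda$ runs over the positive roots.

After applying an isometry, we may assume that $Z=\{h=0\}$ and that the
horoball is $\{h\ge0\}$, where
$$h([ne^v])=\langle\tau,v\rangle$$
for a unit vector $\tau\in\fa^+$. This Busemann function is concave and
$1$--Lipschitz. The hypothesis of Theorem~B says that $\tau$ has a
nonzero component in every irreducible factor. In an irreducible root
system, any two nonzero vectors of a closed chamber have positive inner
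product. Hence there is an $\epsilon>0$ such that
\begin{equation}\label{eq:down}
h([se^v])=h([s])+\langle\tau,v\rangle\le h([s])-\epsilon|v|
\qquad(s\in S,\ v\in\fa^-).
\end{equation}
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on
$X$ and $\tau$, and $a\sim b$ if $a\lesssim b\lesssim a$. In Theorem~A
the constants may also depend on $\Gamma$. Volumes are counted with
multiplicity.

Define a retraction $\pi\from X\to Z$ by $\pi([s])=[se^{-h([s])\tau}]$.
By \eqref{eq:metric}, the maps $[s]\mapsto[se^{-t\tau}]$ with $t\le T$
are uniformly Lipschitz. They are also $1$--Lipschitz in $t$. Thus
\emph{$\pi$ is Lipschitz on $\{h\le T\}$ for each $T$.}

For $\xi\in X_\infty$ and $t\ge0$, let $\phi^\xi_t(x)$ be the point at
distance $t$ from $x$ on the ray from $x$ to $\xi$. Since $X$ is CAT(0),
\begin{equation}\label{eq:flow}
d(\phi^\xi_t(x),\phi^\xi_{t'}(x'))\le d(x,x')+|t-t'|.
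\end{equation}

Finally, let $N^-$ be the group opposite to $N$ and let $P^-=MAN^-$. The
big Bruhat cell $\Omega=NP^-=PN^-$ is open and dense in $G$, and
multiplication identifies both $N\times P^-$ and $P\times N^-$
diffeomorphically with $\Omega$. For $v\in\fa^-$, conjugation by
$e^{-v}$ fixes $MA$ and does not expand $N^-$. Consequently,
\begin{equation}\label{eq:bounded}
\sup\{d([pe^v],[e^v])\mid p\in Q,\ v\in\fa^-\}<\infty
\quad\text{for compact }Q\subset P^-.
\end{equation}

\subsection{The effect of one flow}\label{sec:one}

We first find flats all of whose chambers point down.

\begin{lemma}\label{lem:flats}
There are $g\in G$, $C_0>0$ and a neighborhood $O$ of $e$ in $N$ such
that for each $n\in O$ there is a $q\in gP$ with the following
properties.
\begin{enumerate}
\item If $v\in\fa^-$, then $d([qe^v],[ne^v])\le C_0$.
\item If $v\in\fa$, then $d([qe^v],[n'e^{v^-}])\le C_0$ for some
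$n'\in N$ with $d([n'],[e])\le C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent the elements of $W$ in $K$. The set
$\Omega'=\bigcap_{w\in W}\Omega w^{-1}$ is open and dense. It is left
$P$--invariant and lies in $PN^-$, so it contains some $g\in N^-$. For
$n\in N$ near $e$, we can write $g^{-1}n=p_n\bar n$, where $p_n\in P$ and
$\bar n\in N^-$ depend continuously on $n$ and $p_e=e$. Put
$$q=gp_n=n\bar n^{-1}.$$
Let $O$ be a compact neighborhood of $e$ on which $q$ is defined and
lies in $\Omega'$. Part 1 follows from \eqref{eq:bounded}.

For part 2, choose $w$ with $v=wv^-$, so that $[qe^v]=[qwe^{v^-}]$. The
element $qw$ lies in a fixed compact subset of $\Omega$. So $qw=n'p$
with $(n',p)$ in a fixed compact subset of $N\times P^-$, and
\eqref{eq:bounded} applies again.
\end{proof}

Seen from high enough above, any ball has its $N$--coordinate in $O$.

\begin{lemma}\label{lem:shadow}
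For each $r\ge1$ there is an $a\in A$ with $d([a],[e])\lesssim r$ such
that every $s\in S$ with $d([s],[e])\le r$ has the form $s=ane^{v_0}$
with $n\in O$ and $|v_0|\lesssim r$.
\end{lemma}

\begin{proof}
Fix $V\in\fa$ with $\lambda(V)\ge1$ for all positive roots, and put
$c=\max|\lambda|$. Let $a=e^{LrV}$ with $L>c$, and write
$a^{-1}s=ne^{v_0}$. Along the geodesic from $[a^{-1}]$ to $[a^{-1}s]$,
the coordinate $v$ stays within $r$ of $-LrV$. Thus
$|v_0|\le(L|V|+1)r$, and by \eqref{eq:dn} the distance from $e$ to $n$
in $N$ is at most $re^{-(L-c)r}\le(L-c)^{-1}$. So $n\in O$ if $L$ is a
large enough constant.
\end{proof}

For $x\in X$, $v\in\fa^-$ and $r\ge1$, let
$$T_r(x,v)=\{y\in X\mid d([s],x)\le r\text{ and }d([se^v],y)\le r
\text{ for some }s\in S\}.$$
These are the points at depth $v$ below $x$, up to an error $r$. The
sets grow with $r$, and $x\in T_r(x,0)$. By the triangle inequality and
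\eqref{eq:down},
\begin{gather}
T_r(x,v)\subset T_{r+d(x,x')}(x',v),\label{eq:base}\\
h\le h(x)+2r-\epsilon|v|\quad\text{on }T_r(x,v).\label{eq:height}
\end{gather}

\begin{lemma}\label{lem:one}
There is a $C\ge1$ with the following property. For each $x\in X$, each
$r\ge1$ and each unit vector $u\in\fa^+$, there is a $\xi\in X_\infty$
such that
$$\phi^\xi_t\bigl(T_r(x,v)\bigr)\subset T_{Cr}\bigl(x,(v+tu)^-\bigr)
\qquad\text{for all }v\in\fa^-,\ t\ge0.$$
\end{lemma}

\begin{proof}
Translating by an element of $S$, we may assume that $x=[e]$. Take $g$
and $a$ from the last two lemmas and put $\xi=ag\,u_\infty$.

Let $y\in T_r(x,v)$. Then $y$ is within $r$ of a point
$[se^v]=[ane^ve^{v_0}]$, where $n\in O$ and $|v_0|\lesssim r$. Let
$q\in gP$ be the element that Lemma~\ref{lem:flats} assigns to $n$. Then
$$d(y,[aqe^v])\le r+|v_0|+C_0\lesssim r.$$
Since $P$ fixes $u_\infty$, the ray $t\mapsto[aqe^{v+tu}]$ ends at $\xi$.
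By \eqref{eq:flow}, $\phi^\xi_t(y)$ is at distance $\lesssim r$ from
$[aqe^{v+tu}]$. This point is within $C_0$ of $[an'e^{(v+tu)^-}]$, and
$d([an'],[e])\le C_0+d([a],[e])\lesssim r$.
\end{proof}

\subsection{Composing flows}\label{sec:several}

The following proposition gives all our upper bounds.

\begin{prop}\label{prop:push}
For all $\ell,\kappa\ge1$ there is a $\Lambda\ge1$ with the following
property. Let $D$ be a set, and consider maps $f\from D\to X$,
$\rho\from D\to[1,\infty)$ and $t_i\from D\to[0,\infty)$, $i\in I$.
Suppose that the sets $U_i=\{t_i>0\}$ satisfy:
\begin{enumerate}
\item[(i)] The indices can be colored with $\ell$ colors so that
distinct indices of the same color have disjoint sets $U_i$.
\item[(ii)] If $y,y'\in U_i$, then $\rho(y')\le\kappa\rho(y)$ and
$d(f(y),f(y'))\le\kappa\rho(y)$.
\item[(iii)] No point lies in more than $k$ of the $U_i$.
\end{enumerate}
Then there is a map $F\from D\to X$, equal to $f$ outside $\bigcup U_i$,
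such that
\begin{align}
d(F(y),F(y'))&\le d(f(y),f(y'))+\sum_i|t_i(y)-t_i(y')|,\label{eq:Flip}\\
h(F(y))&\le h(f(y))+\Lambda\rho(y)-\Lambda^{-1}\sum_it_i(y).
\label{eq:Fdown}
\end{align}
\end{prop}

\begin{proof}
Choose unit vectors $u_1,\dots,u_\ell\in\fa^+$ one at a time, taking
$u_j$ outside the finitely many subspaces spanned by at most $k-1$
vectors of $Wu_1\cup\dots\cup Wu_{j-1}$. Then for any $w_j\in W$, any
$k$ or fewer of the vectors $w_1u_1,\dots,w_\ell u_\ell$ are linearly
independent. Since $W$ is finite, there is an $\epsilon'>0$ such that
\begin{equation}\label{eq:generic}
\Bigl|\sum_js_jw_ju_j\Bigr|\ge\epsilon'\sum_js_j
\end{equation}
whenever the $s_j$ are nonnegative and at most $k$ of them are nonzero.

Put $B=3C\kappa^2$, with $C$ as in Lemma~\ref{lem:one}, and discard the
empty $U_i$. If $i$ has color $j$, choose $y_i\in U_i$ and let $\xi_i$ be
the point given by that lemma for
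$$x=f(y_i),\qquad r=r_i:=2\kappa B^{j-1}\rho(y_i),\qquad u=u_j.$$
Order $I$ so that the colors are nondecreasing. \emph{Define $F(y)$ by
applying the flows $\phi^{\xi_i}_{t_i(y)}$ to $f(y)$ in this order.} At
most $k$ of them differ from the identity, and \eqref{eq:Flip} follows
by repeated use of \eqref{eq:flow}.

Fix $y$. Let $s_j=t_i(y)$ if $y$ lies in a set $U_i$ of color $j$, and
let $s_j=0$ if there is no such set. Let $z_j$ be the point reached
after the flows of the first $j$ colors, and define $v_0=0$ and
$v_j=(v_{j-1}+s_ju_j)^-$. We claim that
$$z_j\in T_{B^j\rho(y)}(f(y),v_j).$$
This is clear for $j=0$, and the inductive step is trivial if $s_j=0$.
Otherwise $y\in U_i$ for some $i$ of color $j$. By (ii) and
\eqref{eq:base}, we have $z_{j-1}\in T_{r_i}(f(y_i),v_{j-1})$, so
$z_j\in T_{Cr_i}(f(y_i),v_j)$ by Lemma~\ref{lem:one}. Since
$Cr_i+\kappa\rho(y)\le B^j\rho(y)$, the claim follows from
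\eqref{eq:base}.

By construction, $v_\ell=\sum s_jw_ju_j$ for some $w_j\in W$. Now
\eqref{eq:height} and \eqref{eq:generic} give
$$h(F(y))\le h(f(y))+2B^\ell\rho(y)-\epsilon\epsilon'\sum_it_i(y),$$
which proves \eqref{eq:Fdown}.
\end{proof}

\subsection{Lipschitz connectivity of $Z$}\label{sec:conn}

Let $m\le k-2$. After rescaling the domain, we are given a ball
$D\subset\R^{m+1}$ of arbitrary radius and a $1$--Lipschitz map
$\alpha\from\partial D\to Z$. We must extend $\alpha$ to a map $D\to Z$
with Lipschitz constant $\lesssim1$. Coning along geodesics gives an
extension $f\from D\to X$ with $\Lip f\lesssim1$. If
$\delta(y)=d(y,\partial D)$, then $h\circ f\le(\Lip f)\,\delta$.

Decompose the interior of $D$ into dyadic Whitney cubes
\cite[VI.1]{St}. Each cube has diameter comparable to its distance from
$\partial D$, and touching cubes have comparable sizes. The faces that
are not subdivided by smaller cubes form a cell complex. Take its
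barycentric subdivision, and color each vertex by the dimension of the
cell of which it is the center. This uses $m+2\le k$ colors, and the
open stars $U_i$ of distinct vertices of the same color are disjoint.

The simplices have finitely many shapes up to scaling. On $U_i$, we have
$\delta\sim\operatorname{diam}U_i$, and the barycentric coordinate
$\psi_i$ of the vertex satisfies $|\nabla\psi_i|\lesssim1/\delta$. So
the functions $\delta\psi_i$, extended by zero, have Lipschitz constant
$\lesssim1$ on $D$. Their sum is $\delta$.

Apply Proposition~\ref{prop:push} with $\rho=1+\delta$ and
$t_i=c\,\delta\psi_i$. Its hypotheses hold with $\ell=k$ and
$\kappa\lesssim1$, whatever the value of $c>0$. We may therefore take
$c=\Lambda(\Lambda+\Lip f)$. The resulting map $F$ extends $\alpha$. The
sum in \eqref{eq:Flip} has at most $2k$ nonzero terms, so
$\Lip F\lesssim1$. By \eqref{eq:Fdown},
$$h\circ F\le(\Lip f)\,\delta+\Lambda(1+\delta)-\Lambda^{-1}c\,\delta
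=\Lambda.$$
Hence $\pi\circ F\from D\to Z$ is the required extension. As $D$ is
convex, its Lipschitz constant is the same for the inner metric of $Z$
as for the metric of $X$. \qed

\subsection{Non-distortion of $Z$}\label{sec:dist}

Lang and Schlichenmaier \cite[Prop.~2.5 and \S3]{LS} showed that
homogeneous Hadamard manifolds have finite Nagata dimension. This means
that there are $n_0$ and $c_0$ such that, for each $s>0$, $X$ is covered
by $n_0$ families of sets of diameter at most $c_0s$, with distinct sets
of the same family at least $s$ apart.

An $m$--ball or $m$--chain can be viewed as a map from a compact subset
of $\R^m$, so the next proposition completes the proof of Theorem~B.

\begin{prop}\label{prop:retraction}
Let $1\le m\le k-1$, let $E\subset\R^m$ be compact, and let
$\beta\from E\to X$ be Lipschitz. There is a locally Lipschitz
retraction $p$ from an open neighborhood of $Z\cup\beta(E)$ onto $Z$
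such that $\vol(p\circ\beta)\lesssim\vol\beta$.
\end{prop}

\begin{proof}
For each integer $\nu\ge0$, intersect the sets of the cover for
$s=2^\nu$ with the layer $\{2^\nu\le h\le2^{\nu+1}\}$. For each nonempty
set $R_i$ obtained in this way, let
$$b_i(x)=\bigl(2^{\nu-2}-d(x,R_i)\bigr)_+,$$
where $a_+=\max\{a,0\}$. Color $i$ by its family and the parity of
$\nu$, so that there are $\ell=2n_0$ colors. On $\{b_i>0\}$ we have
$\frac34 2^\nu<h<\frac94 2^\nu$. It follows that these sets satisfy
conditions (i) and (ii) of Proposition~\ref{prop:push} for
$f=\mathrm{id}$, $\rho=\max\{1,h\}$ and some $\kappa\lesssim1$. Moreover,
$h/8\le\max_ib_i\le h/3$ on $\{h\ge1\}$.

To achieve (iii), we keep only the $k$ largest functions at each point,
using random weights to break ties. For $\theta\in[1,2]^\ell$, let
$\theta_i$ be the coordinate of $\theta$ given by the color of $i$. Let
$\mu_0(x)\ge\mu_1(x)\ge\cdots$ be the numbers $\theta_ib_i(x)$ in
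decreasing order. Each $\mu_j$ is $2$--Lipschitz. On $\{h\ge1\}$ put
$\gamma_\theta=(\mu_0-\mu_k)/h\le1$, and let $D_\theta\subset X$ be the
open set where $h<1$ or $\gamma_\theta>0$. On $D_\theta$, define
$$t_i=\Lambda(1+\Lambda)(h-1)\,
\frac{(\theta_ib_i-\mu_k)_+}{\mu_0-\mu_k}
\quad\text{where }h\ge1,$$
and $t_i=0$ elsewhere. At each point at most $k$ of the $t_i$ are
positive, and the largest is $\Lambda(1+\Lambda)(h-1)_+$.
Proposition~\ref{prop:push} thus gives a map
$F\from D_\theta\to\{h\le1+\Lambda\}$, equal to the identity on
$\{h\le1\}$.

Let $p_\theta=\pi\circ F$. Where $h<1$, its local Lipschitz constant is
$\lesssim1$. The fraction in $t_i$ lies in $[0,1]$, and its numerator
and denominator are $4$--Lipschitz. So by \eqref{eq:Flip}, the local
Lipschitz constant of $p_\theta$ is $\lesssim1/\gamma_\theta$ where
$h\ge1$.

We claim that if $h(x)\ge1$ and $\eta>0$, then
\begin{equation}\label{eq:measure}
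\bigl|\{\theta\mid\gamma_\theta(x)\le\eta\}\bigr|\lesssim\eta^k.
\end{equation}
We may assume that $\eta\le1/16$. If $\gamma_\theta(x)\le\eta$, then
$k+1$ of the numbers $\theta_ib_i(x)$ are within $\eta h(x)$ of one
another and are at least $h(x)/16$. Their indices have different colors
and satisfy $b_i(x)\ge h(x)/32$. There are boundedly many choices for
these indices. Once they and one of their weights are fixed, each of the
other $k$ weights lies in an interval of length at most $64\eta$. This
proves \eqref{eq:measure}.

The set $\beta(E)\cap\{h\ge1\}$ is covered by $O(\eta^{-m})$ balls of
radius $\eta$ with centers in that set, the constant depending on
$\beta$. If one of these balls leaves $D_\theta$, then
$\gamma_\theta\le4\eta$ at its center. By \eqref{eq:measure}, the
$\theta$ for which this happens have measure $O(\eta^{k-m})$. Letting
$\eta\to0$, we see that $\beta(E)\subset D_\theta$ for almost every
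$\theta$.

Since $m<k$, \eqref{eq:measure} also gives
$\int\gamma_\theta(x)^{-m}\,d\theta\lesssim1$. Let $J\beta$ be the
Jacobian of $\beta$. For almost every $\theta$,
$$\vol(p_\theta\circ\beta)\lesssim\vol\beta+
\int_{\{h\circ\beta\ge1\}}\gamma_\theta(\beta(y))^{-m}J\beta(y)\,dy.$$
By Fubini's theorem, the average of the right side over $\theta$ is
$\lesssim\vol\beta$. So some $p_\theta$ has the required properties.
\end{proof}

\section{Proof of Theorem A}

We first prove the lower bound for a single horosphere, under the
standing assumptions of Section~3. Here $k=1$ is allowed.

\begin{prop}\label{prop:lower}
There are $c,r_0>0$ with the following property. For each $r\ge r_0$,
there is a Lipschitz sphere $\alpha\from S^{k-1}\to Z$ of volume
$\sim r^{k-1}$ that bounds a ball of volume $\lesssim r^k$ in $X$, and
such that for $0\le T\le r-r_0$, every Lipschitz filling $\beta$ of
$\alpha$ in $\{h\le T\}$ has $\vol\beta\gtrsim e^{c(r-T)}$.
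\end{prop}

\begin{proof}
Fix one of the elements $q$ of Lemma~\ref{lem:flats}. By part 2 of that
lemma and \eqref{eq:down}, $h([qe^v])\le C_0-\epsilon|v|$ for all
$v\in\fa$. Let $q_r=e^{b\tau}q$, where $b=r-h([q])$. The function
$v\mapsto h([q_re^v])=b+h([qe^v])$ is concave and $1$--Lipschitz, and it
equals $r$ at $0$. So the set where it is nonnegative is a convex body
that contains the ball of radius $r$ about $0$ and lies in a ball of
radius $\lesssim r$. Let $\alpha$ be the boundary of this body,
parametrized radially and mapped to $X$ by $v\mapsto[q_re^v]$. It lies
in $Z$, has volume $\sim r^{k-1}$, and bounds a ball of volume
$\lesssim r^k$.

Now translate $\alpha$ and $\beta$ by $q_r^{-1}$. Then $\alpha$ surrounds
$[e]$ in the flat $[A]$, and $\beta$ stays at distance at least $r-T$
from $[e]$. Choose a smooth $(k-1)$--form of integral $1$ on the unit
sphere of $\fa$, supported in the interior of $\fa^-$. Its radial
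pullback $\sigma$ to $\fa\setminus\{0\}$ is closed, and it is bounded on
$\{|v|\ge1\}$. Let $\psi$ be a smooth, compactly supported function on
$N$ with $\psi(e)=1$. In the coordinates $x=[ne^v]$, define
$$\omega=\psi(n)\,v^*\sigma.$$
This form is smooth outside the compact set $[\supp\psi]$. It restricts
to $\sigma$ on $[A]\setminus\{[e]\}$, so $|\int_\alpha\omega|=1$.

There are $C_1,c>0$ such that on the support of $\omega$ we have
$d(x,[e])\le|v|+C_1$ and $\lambda(v)\le-c|v|$ for all positive roots
$\lambda$. Since $d\omega=d\psi\wedge v^*\sigma$, \eqref{eq:dn} shows that
$\|d\omega\|\lesssim e^{-c\,d(x,[e])}$ when $d(x,[e])\ge r_0:=C_1+1$. By
Stokes' theorem,
$$1=\Bigl|\int_\beta d\omega\Bigr|\lesssim e^{-c(r-T)}\vol\beta,$$
as required.
\end{proof}

Let $\Gamma$ be as in Theorem~A. We use three classical facts, as does
\cite{LY1}.
\begin{enumerate}
\item[(a)] There is a nonempty, locally finite, $\Gamma$--invariant
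family of disjoint horoballs $\{h_i\ge0\}$, falling into finitely many
orbits, such that $\Gamma$ acts cocompactly on
$Y=X\setminus\bigcup_i\{h_i>0\}$. This is reduction theory in $\Q$--rank
$1$; see \cite[\S13]{Bo}, \cite{Le1} and \cite[\S2]{Dr2}.
\item[(b)] An irreducible lattice in $G$ has dense projection to each
proper factor of $G$ \cite[Cor.~5.21]{Ra}.
\item[(c)] For $m\ge1$, each Lipschitz $m$--sphere $\alpha$ in $X$
bounds a Lipschitz ball in $X$ of volume
$\lesssim(\vol\alpha)^{(m+1)/m}$. For $m=1$, take the geodesic cone. For
$m\ge2$, this is Gromov's inequality for chains \cite{Gr}, together with
the fact that balls and chains give the same filling volume in these
dimensions \cite[App.~2]{Gr}, \cite{Wh}. See also \cite{Le3}.
\end{enumerate}

Each horoball deformation retracts onto its boundary, so $Y$ is a
deformation retract of $X$ and is contractible. For $T\ge0$, let
$Y_T=X\setminus\bigcup_i\{h_i>T\}$. This set contains the
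$T$--neighborhood of $Y$ and lies within distance $T$ of $Y$. By
cocompactness, each $X(r)$ lies in some $Y_T$, and each $Y_T$ lies in
some $X(r')$.

In particular, each $h_i$ is bounded above on an orbit of $\Gamma$. If
its center were in a proper join factor, $h_i$ would factor through the
projection of $X$ to a proper factor. By (b), applied to the
intersection of $G$ with the image of $\Gamma$ in the isometry group,
$h_i$ would then be unbounded above on every orbit. So all the
horospheres $\{h_i=T\}$ satisfy our standing assumptions. The constants
are uniform, since there are finitely many orbits of horoballs.

Let $1\le m\le k-1$ and let $\beta\from D^m\to X$ be a Lipschitz ball
with boundary in $Y_T$. Finitely many of the disjoint compact sets
$E_i=\{h_i\circ\beta\ge T\}$ are nonempty. On each of them, compose
$\beta$ with the retraction onto $\{h_i=T\}$ that
Proposition~\ref{prop:retraction} provides for $\beta|_{E_i}$. The
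retractions are locally Lipschitz and fix the horospheres, so the result
is a Lipschitz ball in $Y_T$. It has the same boundary as $\beta$ and
volume $\lesssim\vol\beta$. Thus $\Gamma$ is undistorted up to dimension
$k-1$. Taking $T=0$ and using (c) proves part 1 of the theorem.

Finally, apply Proposition~\ref{prop:lower} to one of the horospheres
$\{h_i=0\}$. We obtain $(k-1)$--spheres in $Y$ with fillings of volume
$\lesssim r^k$ in $X$. For each fixed $T$ and all large $r$, their
fillings in $Y_T$ have volume $\gtrsim e^{c(r-T)}$. So $\Gamma$ is not
undistorted up to dimension $k$, and its distortion dimension is $k-1$.
Taking $T=0$ and replacing $r$ by $r_0+r/c$ proves part 2. \qed

\begin{thebibliography}{LMR}

\bibitem[Bo]{Bo} A. Borel, \emph{Introduction aux groupes
arithm\'etiques}, Hermann, 1969.

\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of
non-positive curvature}, Springer, 1999.

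\bibitem[BW]{BW} K.-U. Bux and K. Wortman, Finiteness properties of
arithmetic groups over function fields, \emph{Invent. Math.} 167 (2007).

\bibitem[Dr1]{Dr1} C. Dru\c{t}u, Nondistorsion des horosph\`eres dans des
immeubles euclidiens et dans des espaces sym\'etriques, \emph{Geom.
Funct. Anal.} 7 (1997).

\bibitem[Dr2]{Dr2} C. Dru\c{t}u, Filling in solvable groups and in
lattices in semisimple groups, \emph{Topology} 43 (2004).

\bibitem[E+]{EC} D. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson and
W. Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem[FF]{FF} H. Federer and W. Fleming, Normal and integral currents,
\emph{Ann. of Math.} 72 (1960).

\bibitem[Gr]{Gr} M. Gromov, Filling Riemannian manifolds, \emph{J.
Differential Geom.} 18 (1983).

\bibitem[He]{He} S. Helgason, \emph{Differential geometry, Lie groups,
and symmetric spaces}, Academic Press, 1978.

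\bibitem[JLS]{JLS} W. Johnson, J. Lindenstrauss and G. Schechtman,
Extensions of Lipschitz maps into Banach spaces, \emph{Israel J. Math.}
54 (1986).

\bibitem[LS]{LS} U. Lang and T. Schlichenmaier, Nagata dimension,
quasisymmetric embeddings, and Lipschitz extensions, \emph{Int. Math.
Res. Not.} (2005), arXiv:math/0410048.

\bibitem[Le1]{Le1} E. Leuzinger, An exhaustion of locally symmetric
spaces by compact submanifolds with corners, \emph{Invent. Math.} 121
(1995).

\bibitem[Le2]{Le2} E. Leuzinger, Corank and asymptotic filling-invariants
for symmetric spaces, \emph{Geom. Funct. Anal.} 10 (2000).

\bibitem[Le3]{Le3} E. Leuzinger, Optimal higher-dimensional Dehn
functions for some CAT(0) lattices, \emph{Groups Geom. Dyn.} 8 (2014).

\bibitem[LY1]{LY1} E. Leuzinger and R. Young, The distortion dimension of
$\Q$--rank $1$ lattices, \emph{Geom. Dedicata} 187 (2017),
arXiv:1509.09224.

\bibitem[LY2]{LY2} E. Leuzinger and R. Young, Filling functions of
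arithmetic groups, \emph{Ann. of Math.} 193 (2021), arXiv:1710.00732.

\bibitem[Li]{Li} G. Link, Higher order Dehn functions for horospheres in
products of Hadamard spaces, arXiv:1508.02192.

\bibitem[LMR]{LMR} A. Lubotzky, S. Mozes and M. S. Raghunathan, The word
and Riemannian metrics on lattices of semisimple groups, \emph{Publ.
Math. IH\'ES} 91 (2000).

\bibitem[Ra]{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie
groups}, Springer, 1972.

\bibitem[St]{St} E. M. Stein, \emph{Singular integrals and
differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem[Wh]{Wh} B. White, Mappings that minimize area in their homotopy
classes, \emph{J. Differential Geom.} 20 (1984).

\bibitem[Wo]{Wo} K. Wortman, Exponential higher dimensional isoperimetric
inequalities for some arithmetic groups, \emph{Geom. Dedicata} 151
(2011).

\bibitem[Yo]{Yo} R. Young, Lipschitz connectivity and filling invariants
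in solvable groups and buildings, \emph{Geom. Topol.} 18 (2014).

\end{thebibliography}

\end{document}
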